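\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\newcommand{\W}{{\mathbf W}}
\newcommand{\tW}{{\tilde W}}
\newcommand{\tQ}{{\tilde Q}}
\newcommand{\tG}{{\tilde G}}
\newcommand{\tK}{{\tilde K}}
\renewcommand{\AA}{{\mathbf A}}
\renewcommand{\S}{{\mathbf S}}
\newcommand{\dH}{{\dot{\mathcal H}}}
\newcommand{\WH}{{\mathcal{WH}}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\jt}{\langle\tau\rangle}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}}

\begin{document}

\title[Two dimensional water waves]{Two dimensional water waves in holomorphic
coordinates: a short proof of global existence and modified scattering}
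\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two dimensional gravity waves in deep water with small localized data exist
globally and scatter with a logarithmic phase shift. We give a short proof of
the Ifrim-Tataru form of this result, starting from the known energy estimates.
A null structure in the equations reduces the nonlinearity to three cubic
monomials, and the sharp decay then follows from an $L^2$ estimate by
interpolation.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the motion of an ideal irrotational fluid which
fills the region below a free curve in the plane. The depth is infinite, gravity
is present, and surface tension is neglected.

The local theory goes back to Nalimov~\cite{n} and, for large data, to
Wu~\cite{wu97}. For small localized data Wu~\cite{wu} obtained an exponential
lifespan. Alazard-Delort~\cite{ad} and Ionescu-Pusateri~\cite{ip} then proved
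global existence and modified scattering. A much shorter proof was found by
Ifrim-Tataru~\cite{IT}. It combines the energy estimates, the normal form and
the pointwise bounds of Hunter-Ifrim-Tataru~\cite{HIT} with testing by wave
packets. Wave packets are also used by Ai-Ifrim-Tataru~\cite{AIT}, who lower the
regularity by paradifferential methods, and by Su-Wang~\cite{SW}, who obtain
uniform energy bounds for smoother data.

Here we give a simpler proof of the theorem of \cite{IT}. We use no result from
that paper. From \cite{HIT} we borrow only the local theory and the translation
invariant energy estimates, which contain no information about decay.

We begin with the equations. A function of $\alpha\in\mathbb R$ is called
holomorphic if it has only nonpositive frequencies. We write $P$ for the
projection onto such functions, and $\bar P=I-P$. The surface is parametrized
conformally by $\alpha+W$, and $Q$ is the trace of the complex velocity
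potential. Both $W$ and $Q$ are holomorphic, and they solve
\begin{equation}\label{ww}
\left\{
\begin{aligned}
&W_t+F(1+\W)=0,\\
&Q_t+FQ_\alpha-iW+P|R|^2=0,
\end{aligned}
\right.
\end{equation}
where
\[
\W=W_\alpha,\qquad R=\frac{Q_\alpha}{1+\W},\qquad J=|1+\W|^2,\qquad
F=P\left[\frac{Q_\alpha-\bar Q_\alpha}{J}\right].
\]
We also set $Y=\W/(1+\W)$, so that $1-Y=(1+\W)^{-1}$.

Next we describe the function spaces. The energy norms and the pointwise norm are
\begin{gather*}
\|(w,r)\|_{\dH_n}^2=\sum_{k=0}^n
\|\partial_\alpha^k(w,r)\|_{L^2\times\dot H^{\frac12}}^2,\\
\|(W,R)\|_X=\|W\|_{L^\infty}+\|R\|_{L^\infty}+\|W_{\alpha\alpha}\|_{L^\infty}
+\||D|^{\frac32}R\|_{L^\infty}.
\end{gather*}
Localization is measured with the scaling field
$S=t\partial_t+2\alpha\partial_\alpha$. Put
\[
\S(W,Q)=((S-2)W,(S-3)Q),\qquad \AA(w,q)=(w,q-Rw).
\]
By scale invariance, $\AA\S(W,Q)$ solves the linearization of \eqref{ww} in
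diagonal variables, which is written out in \eqref{lin} below. The weighted
energy is
\[
\|(W,Q)\|_{\WH}^2=\|(W,Q)\|_{\dH_0}^2+\|(\W,R)\|_{\dH_5}^2
+\|\AA\S(W,Q)\|_{\dH_1}^2 .
\]
The results that we take as known are the following.

\begin{theorem}[{\cite[Sections 1--4]{HIT}}]\label{t:HIT}
Small data with $(W,Q)\in\dH_0$ and $(\W,R)\in\dH_5$ gives a unique local
solution of \eqref{ww}, which continues for as long as $\|(W,R)\|_X$ stays
small. During this time the linearized equation is well-posed in $\dH_0$. If $u$
is any of its solutions and $s\le t$, then
\begin{gather*}
\|(W,Q)(t)\|_{\dH_0}\lesssim\|(W,Q)(s)\|_{\dH_0},\qquad
\|(\W,R)(t)\|_{\dH_5}\lesssim N(s,t)\|(\W,R)(s)\|_{\dH_5},\\
\|u(t)\|_{\dH_0}\lesssim N(s,t)\|u(s)\|_{\dH_0},\qquad\text{where}\quad
N(s,t)=\exp\Big(C\int_s^t\|(W,R)\|_X^2\,dt'\Big).
\end{gather*}
\end{theorem}

The first bound is conservation of energy. In \cite{HIT} the integrand in $N$ is
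a product $AB$ of two control norms, each dominated by the $X$ norm. The result
to be proved is:

\begin{theorem}\label{t:global}
a) (Global solutions) If $\|(W,Q)(0)\|_{\WH}\le\epsilon\ll1$, then the solution
of \eqref{ww} is global, and for $t\ge0$
\begin{equation}\label{main}
\|(W,Q)(t)\|_{\WH}\lesssim\epsilon\langle t\rangle^{C\epsilon^2},\qquad
\|(W,R)(t)\|_X\lesssim\epsilon\langle t\rangle^{-\frac12}.
\end{equation}

b) (Asymptotic profile) There is a function $\Psi(v)$ with
\begin{equation}\label{Psi}
\|(1+v^{-2})^5\Psi\|_{L^2}\lesssim\epsilon,\qquad
\||v|^s\Psi\|_{\dot H^s}\lesssim\frac{\epsilon}{1-s}
\quad\text{for } 0\le s\le1-C\epsilon^2,
\end{equation}
which describes the solution as follows. Let $U=(W,|D|^{\frac12}Q,|D|Q)$ and
\[
\Gamma(t,v)=\Psi(v)\,e^{\frac i2(2v)^{-5}|\Psi(v)|^2\ln t}\,
\big(1,\ \sgn v,\ (2v)^{-1}\big).
\]
Then, uniformly for $t\ge1$, $\alpha\ne0$ and $\xi<0$,
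\begin{align}
U(t,\alpha)&=t^{-\frac12}e^{i\frac{t^2}{4\alpha}}\,\Gamma(t,\alpha/t)
+O(\epsilon t^{-\frac59}),\label{asy-a}\\
\hat U(t,\xi)&=\sqrt2\sum_{4v^2\xi=-1}|v|^{\frac32}
e^{i(t\sqrt{|\xi|}+\frac\pi4)\sgn v}
\big[\Gamma(t,v)+O(\epsilon t^{-\frac1{18}})\big].\label{asy-xi}
\end{align}
\end{theorem}

This is \cite[Theorem 2]{IT}, with the same norms and the same rates. It differs
from the statement printed there in three places.
\begin{itemize}
\item There $\epsilon$ bounds the square of the $\WH$ norm. This is a misprint,
since it is incompatible with the pointwise bound at $t=1$.
\item The potential $Q$ is only defined modulo constants. The proof in \cite{IT}
treats its derivatives of order at least $\frac12$, and the factor $(2v)^{-1}$
printed for $Q$ is that of $|D|Q$. We have also corrected the normalization in
\eqref{asy-xi}. Our Fourier transform is unitary, and Plancherel's theorem
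forces the power $|v|^{3/2}$.
\item The printed statement includes $v\partial_v\Psi\in L^2$, which is the case
$s=1$ in \eqref{Psi}. The proof in \cite[Section 3.4]{IT} arrives at
$s=1-C\epsilon^2$, and so does ours. We do not claim the endpoint.
\end{itemize}

The simplification comes from three observations.

(i) The quadratic terms which mix holomorphic and antiholomorphic factors are
essentially Jacobians in $(t,\alpha)$, so $S$ makes them decay faster. This
leads to a normal form whose equations fit on one line, and in which only three
monomials matter. There is no list of cubic and quartic terms to classify.

(ii) If linear waves are labelled by their time frequency, then their phase is
exactly quadratic. One Gaussian integral gives the asymptotics for all
velocities and both directions. It replaces the wave packets, the vector field
Sobolev inequalities, and the division into elliptic and hyperbolic regions.

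(iii) The asymptotic equation is only needed in a weak sense. It shows that the
profile, after a phase correction, converges in $L^2$ at a polynomial rate.
Interpolation with the slowly growing energy makes the convergence uniform.

Several ingredients are borrowed. The bootstrap scheme, the asymptotic equation
and the interpolation giving \eqref{Psi} are as in \cite{IT}. The forms
\eqref{kin} and \eqref{nmb} of the equations come from \cite{DKSZ} and
\cite{D}, and \eqref{null} is a null form identity in the manner of
Klainerman~\cite{K}. A change of coordinates serves as a normal form in
\cite{wu}, whose vector fields also reflect the fact that the linear problem is
a Schr\"odinger equation with $t$ and $\alpha$ exchanged. Following a Fourier
profile through the factorization of the free flow is the method of
Hayashi-Naumkin~\cite{HN}; for water waves such a profile is used in \cite{ip}.
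The closest precedent for (i) is \cite{SW}, where Wu's cubic nonlinearity is
reduced to one local term by localization lemmas for singular integrals.

Section~\ref{s:boot} contains the bootstrap and the normal form.
Section~\ref{s:decay} proves global existence, decay and part (b). These two
sections use $\AA\S(W,Q)$ only in $\dH_0$. Its $\dH_1$ bound is quoted in
\cite{IT} from \cite{HIT}, whose final version works in $\dH_0$. For
completeness we prove that bound in Section~\ref{s:H1}.

\section{The bootstrap argument}\label{s:boot}

Let $C_0$ be a large constant and $\epsilon\le C_0^{-2}$. Suppose that on an
interval $[0,T]$ we have
\begin{equation}\label{boot}
\|(W,R)(t)\|_X\le C_0\epsilon\langle t\rangle^{-\frac12}.
\end{equation}
We will deduce the stronger H\"older bound
\begin{equation}\label{goal}
\|W(t)\|_{C^{2.6}}+\|R(t)\|_{C^{2.1}}\lesssim\epsilon\langle t\rangle^{-\frac12},
\end{equation}
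with a constant independent of $C_0$. By continuity and Theorem~\ref{t:HIT}, the
solution is then global and satisfies \eqref{goal} at all times. For $t\le1$,
\eqref{goal} follows from Theorem~\ref{t:HIT} and Sobolev embedding, so we take
$t\ge1$.

To keep small losses out of sight, we set $\delta=C_0^2\epsilon^2\le\epsilon$
and write
\[
u=\OO_V(t^{-a})\qquad\text{if}\qquad \|u\|_V\le C\epsilon\,t^{-a+C\delta}
\]
with a universal $C$. For numbers we omit $V$. Such a bound implies
$\|u\|_V\lesssim\epsilon t^{-a'}$ for any fixed $a'<a$, once $\epsilon$ is small.

By \eqref{boot}, the functions $W,\W,Y,R$ have $C^1$ norm
$\lesssim\epsilon^{\frac12}t^{-\frac12}$. Theorem~\ref{t:HIT} gives
\begin{equation}\label{e}
\|W\|_{H^6}+\|Y\|_{H^5}+\|Q\|_{\dot H^{\frac12}}+\|R\|_{H^{\frac{11}2}}=\OO(1),
\end{equation}
where for the low frequencies of $R$ we use $R=Q_\alpha-R\W$. With
$r_0=SQ-R\,SW$ we have
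\begin{gather*}
(SW,r_0)=\AA\S(W,Q)+(2W,3Q-2RW),\\
SY=(1-Y)^2(\partial_\alpha SW-2\W),\qquad
SR=(1-Y)(\partial_\alpha r_0+R_\alpha SW-2R).
\end{gather*}
Since $C^1$ functions are multipliers on $H^s$ for $|s|\le1$,
Theorem~\ref{t:HIT} also gives
\begin{equation}\label{vf}
\|SW\|_{L^2}+\|r_0\|_{\dot H^{\frac12}}+\|SY\|_{H^{-1}}
+\|SR\|_{H^{-\frac12}}=\OO(1).
\end{equation}
We will freely use the product rule
$\|uv\|_{H^s}\lesssim\|u\|_{L^\infty}\|v\|_{H^s}+\|u\|_{H^s}\|v\|_{L^\infty}$,
$s\ge0$.

\subsection{The null structure}
All the nonlinear terms will be expressed through
\[
n=F-R,\qquad m=-(Y_t+R_\alpha),\qquad \beta=iY-R_t .
\]
These are quadratic, so one expects them to have size $t^{-\frac12}$ in $L^2$.
Except for one term, they are smaller.

\begin{lemma}\label{l:null}
We have $\beta=\OO_{H^1}(t^{-\frac12})$ and
\[
n=\OO_{L^2}(t^{-\frac32}),\qquad m=\OO_{L^2}(t^{-\frac34}),\qquad
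\beta=RR_\alpha+\OO_{L^2}(t^{-\frac34}).
\]
\end{lemma}

\begin{proof}
Using $Q_\alpha/J=R(1-\bar Y)$, and differentiating \eqref{ww} in $\alpha$, we find
\begin{equation}\label{nmb}
n=P[\bar RY-R\bar Y],\qquad m=n_\alpha+FY_\alpha-YF_\alpha,\qquad
\beta=FR_\alpha+(1-Y)P(|R|^2)_\alpha .
\end{equation}
Hence $n$, $m$, $\beta$, $W_t+R$ and $R_t-i\W$ are all $\OO_{H^2}(t^{-\frac12})$.

The Jacobian $\{u,v\}=u_tv_\alpha-u_\alpha v_t$ satisfies
\begin{equation}\label{null}
t\{u,v\}=v_\alpha\,Su-u_\alpha\,Sv .
\end{equation}
By \eqref{vf}, $\{W,\bar W\}=\OO_{L^2}(t^{-\frac32})$, while $\{Y,W\}$ and
$\{R,\bar W\}$ are $\OO_{H^{-1}}(t^{-\frac32})$. The last two are also
$\OO_{H^1}(1)$, hence they are $\OO_{L^2}(t^{-\frac34})$. It remains to find
these three Jacobians in \eqref{nmb}.

The function $(Q_\alpha-\bar Q_\alpha)/J$ is imaginary, so it equals $F-\bar F$.
Since $JF=-W_t(1+\bar\W)$, this means that
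\begin{equation}\label{kin}
Q_\alpha-\bar Q_\alpha=\bar W_t-W_t-\{W,\bar W\}.
\end{equation}
Applying $P$ and using $W_t+Q_\alpha=-(1+\W)n$, we get $n=(1-Y)P\{W,\bar W\}$.
This proves the bound for $n$. By interpolation,
$n_\alpha=\OO_{L^2}(t^{-\frac34})$.

Next, the equations $W_t=-F(1+\W)$ and $Y_t=-FY_\alpha-(1-Y)F_\alpha$ give
$\{Y,W\}=FY_\alpha-YF_\alpha$. This proves the bound for $m$.

Finally, $\{R,\bar W\}=i|\W|^2+\bar RR_\alpha+\OO_{L^2}(t^{-1})$. Taking real
parts we obtain $(|R|^2)_\alpha=\OO_{L^2}(t^{-\frac34})$, which proves the bound
for $\beta$.
\end{proof}

\subsection{The normal form}
If $z=\alpha+W$ is formally taken as the independent variable, then $W_z=Y$,
$Q_z=R$, and \eqref{ww} becomes $W_t+Q_z=-n$, $Q_t-iW=-P|R|^2$. This suggests
that we move back from $z$ to $\alpha$ by one step of Taylor's formula, and
absorb $P|R|^2$ into $W$. Accordingly we define
\begin{equation}\label{nf}
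\tW=W-YW+iP|R|^2,\qquad \tQ=Q-RW .
\end{equation}

\begin{proposition}\label{p:nf}
The functions $\tG=\tW_t+\tQ_\alpha$ and $\tK=\tQ_t-i\tW$ are given by
\begin{equation}\label{GK}
\tG=-2n+Wm-2iP\Re(\bar R\beta),\qquad \tK=W\beta .
\end{equation}
Further, the following bounds hold.

(i) Source terms: $(\tG,\tK)=\OO_{L^2\times H^1}(t^{-1})$, and
\begin{equation}\label{cubic}
\tG=-iP\big[|R|^2(R_\alpha+\bar R_\alpha)\big]+\OO_{L^2}(t^{-\frac54}),\qquad
\tK=WRR_\alpha+\OO_{L^2}(t^{-\frac54}).
\end{equation}

(ii) Comparison: the differences $\tW-W$, $\tQ-Q$ and $\tQ_\alpha-R$ are
$\OO_{H^{9/2}}(t^{-\frac12})$ and $\OO_{C^3}(t^{-\frac12-\frac1{17}})$.

(iii) Energy: with $\Lambda=(1+t^{-\frac12}|D|)^{-1}$,
\[
\|\Lambda(\tW,\tQ)\|_{\dH_6}+\|\Lambda(S\tW,S\tQ)\|_{\dH_0}=\OO(1).
\]
\end{proposition}

\begin{proof}
By \eqref{ww}, $(1-Y)W_t=-F$ and $Q_t-RW_t=iW-P|R|^2$. Therefore
\[
\tW_t=-F-WY_t+iP(|R|^2)_t,\qquad \tQ_\alpha=R-WR_\alpha,\qquad
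\tQ_t=iW-P|R|^2-WR_t .
\]
From $R_t=iY-\beta$ and \eqref{nmb} we get $P(|R|^2)_t=in-2P\Re(\bar R\beta)$.
This gives \eqref{GK}, and (i) follows from Lemma~\ref{l:null}.

The differences in (ii) are explicit quadratic expressions. By \eqref{e} they
are $\OO_{H^{9/2}}(t^{-\frac12})$ and $\OO_{L^4}(t^{-\frac34})$. Now use the
Gagliardo-Nirenberg inequality
$\|u\|_{C^3}\lesssim\|u\|_{L^4}^{4/17}\|u\|_{H^{9/2}}^{13/17}$.

For (iii), observe that $\Lambda$ is bounded on $H^s$ and turns
$\OO_{H^{s-1}}(t^{-\frac12})$ into $\OO_{H^s}(1)$. The first term is then
controlled by \eqref{e}, (ii) and $\tW-W=\OO_{H^5}(t^{-\frac12})$. The second is
controlled by \eqref{vf}, since
\[
S\tW=(1-Y)SW-W\,SY+2iP\Re(\bar R\,SR),\qquad S\tQ=r_0-W\,SR. \qedhere
\]
\end{proof}

\section{Pointwise decay}\label{s:decay}

\subsection{The profile}
A linear wave with time frequency $\tau\ne0$ has spatial frequency $-\tau^2$ and
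velocity $1/(2\tau)$. For a function $g(\tau)$ we define the corresponding
superposition of waves, and its expected asymptotic form, by
\[
T_tg(\alpha)=\frac1{\sqrt{2\pi}}\int e^{i(t\tau-\alpha\tau^2)}g(\tau)\,d\tau,\qquad
M_tg(\alpha)=(2i\alpha)^{-\frac12}e^{i\frac{t^2}{4\alpha}}\,
g\Big(\frac t{2\alpha}\Big).
\]
Note that
\begin{equation}\label{TM}
\widehat{T_tg}(\xi)=\sum_{\tau^2=-\xi}\frac{e^{it\tau}g(\tau)}{2|\tau|},\qquad
\|M_tg\|_{L^\infty}=t^{-\frac12}\||\tau|^{\frac12}g\|_{L^\infty}.
\end{equation}
We measure $g$ in the norms
\[
\|g\|_0^2=\int|g|^2\frac{d\tau}{2|\tau|},\qquad
\|g\|_1=\|g\|_0+\|\tau\partial_\tau g\|_0,\qquad
\|g\|_\Sigma=\|\jt^{12}g\|_0+\|g\|_1 .
\]
The two half-lines are treated separately, so these norms do not see factors of
$\sgn\tau$. Both $T_tg$ and $M_tg$ are bounded in $L^2$ by a multiple of
$\|g\|_0$. The fundamental theorem of calculus gives
\begin{equation}\label{sob}
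\|\jt^\ell g\|_{L^\infty}^2\lesssim\|\jt^{2\ell}g\|_0\|g\|_1\quad(\ell\ge0),
\qquad\text{so that}\qquad \|\jt^6g\|_{L^\infty}\lesssim\|g\|_\Sigma .
\end{equation}

In the opposite direction we set
\[
\FF_t(w,q)(\tau)=e^{-it\tau}|\tau|\big(\hat w(-\tau^2)+\tau\hat q(-\tau^2)\big).
\]
By Plancherel's theorem,
$\|\jt^{2s}\FF_t(w,q)\|_0\lesssim\|w\|_{H^s}+\||D|^{\frac12}q\|_{H^s}$. The
profile of our solution is $f=\FF_t(\tW,\tQ)$. By \eqref{TM} it represents the
solution exactly:
\begin{equation}\label{rep}
(\tW,|D|^{\frac12}\tQ,|D|\tQ)=T_t(f,\ f\sgn\tau,\ \tau f),\qquad
\tQ_\alpha=T_t(-i\tau f).
\end{equation}
Direct differentiation gives
\begin{equation}\label{ft}
\partial_tf=\FF_t(\tG,\tK),\qquad
(t\partial_t-\tau\partial_\tau)f=\FF_t((S+1)\tW,S\tQ).
\end{equation}
Hence $\|(1+t^{-\frac12}\tau^2)^{-1}f\|_\Sigma=\OO(1)$, by
Proposition~\ref{p:nf}(i) and (iii). To remove the extra weight we discard the
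very high frequencies. Let $\zeta$ be a bump function equal to $1$ on $[-1,1]$,
and from now on let $g=\zeta(t^{-\frac14}\tau)f$. Then
\begin{equation}\label{g}
\|g\|_\Sigma+\|\jt^{-2}f\|_\Sigma=\OO(1).
\end{equation}
In particular $\|\jt^7(f-g)\|_0=\OO(t^{-\frac34})$. By the Cauchy-Schwarz
inequality and \eqref{sob},
\begin{equation}\label{f-g}
T_t(|\tau|^j(f-g))=\OO_{L^2\cap L^\infty}(t^{-\frac34})\quad(0\le j<6),\qquad
\jt^{\frac32}(f-g)=\OO_{L^\infty}(t^{-\frac58}).
\end{equation}

Two facts are now needed. The first is linear, and compares $T_t$ with $M_t$.

\begin{proposition}\label{p:lin}
If $\|h\|_\Sigma\le1$ and $t\ge1$, then
\begin{align*}
\|(T_t-M_t)(|\tau|^jh)\|_{L^\infty}&\lesssim_j t^{-\frac12-\frac{11-2j}{46}},
&&0\le j<\tfrac{11}2,\\
\|(T_t-M_t)(|\tau|^jh)\|_{L^2}&\lesssim t^{-\frac16}, &&1\le j\le3 .
\end{align*}
\end{proposition}

The second says that $g$ converges once its phase is corrected.

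\begin{proposition}\label{p:conv}
Let $c(\tau)=\frac12\tau^5|\tau|$ and $\psi=g\,e^{-ic|g|^2\ln t}$. Then
$\|\psi\|_\Sigma=\OO(1)$, and for $t\le t'\le\min(2t,T)$ the increment
$d=\psi(t')-\psi(t)$ satisfies
\[
\|\jt^{-1}d\|_0=\OO(t^{-\frac16}).
\]
\end{proposition}

Let us show how these imply \eqref{goal}. We interpolate the last bound with
$\|d\|_\Sigma=\OO(1)$, by H\"older's inequality and then by \eqref{sob}. For
$0\le\ell\le6$ this gives
\begin{equation}\label{incr}
\|\jt^{2\ell}d\|_0=\OO(t^{-\frac{6-\ell}{39}}),\qquad
\|\jt^{\ell}d\|_{L^\infty}=\OO(t^{-\frac{6-\ell}{78}}).
\end{equation}
Take $\ell=5.7$ and sum over dyadic times, starting from
$\|\psi(1)\|_\Sigma\lesssim\epsilon$. Since $|g|=|\psi|$, we obtain a bound
with no growth:
\begin{equation}\label{unif}
\|\jt^{5.7}g(t)\|_{L^\infty}\lesssim\epsilon .
\end{equation}
By \eqref{f-g}, Proposition~\ref{p:lin} and \eqref{TM}, it follows that
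\[
\|T_t(|\tau|^jf)\|_{L^\infty}\lesssim\epsilon t^{-\frac12},\qquad 0\le j\le5.2,
\]
and likewise for $f\sgn\tau$. By \eqref{rep}, this bounds $\tW$, $|D|^{2.6}\tW$,
$\tQ_\alpha$ and $|D|^{2.1}\tQ_\alpha$. Proposition~\ref{p:nf}(ii) now gives
\eqref{goal} and closes the bootstrap. We turn to the two proofs.

\subsection{The linear approximation}
To prove Proposition~\ref{p:lin}, first let $h$ be supported where
$\mu/2\le|\tau|\le2\mu$, and put $E=(T_t-M_t)h$. We claim that
\begin{equation}\label{dyad}
|E|\lesssim(\mu/t)^{\frac12}\|h\|_0^{\frac12}\|h\|_1^{\frac12},\qquad
|E|\lesssim(|\alpha|+t/\mu)^{-\frac34}\mu^{-\frac12}\|h\|_1 .
\end{equation}

Suppose that $|\alpha|\ge t/(8\mu)$. Completing the square, we have the exact
formula
\[
T_th(\alpha)=(2i\alpha)^{-\frac12}e^{i\frac{t^2}{4\alpha}}
\big(e^{iD_\tau^2/(4\alpha)}h\big)\Big(\frac t{2\alpha}\Big).
\]
Thus
$|E|\lesssim|\alpha|^{-\frac12}\int\min(1,\eta^2/|\alpha|)\,|\hat h(\eta)|\,d\eta$.
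By Cauchy-Schwarz, the integral is controlled both by
$\|h\|_{L^2}^{1/2}\|h'\|_{L^2}^{1/2}$ and by $|\alpha|^{-1/4}\|h'\|_{L^2}$. Since
$\|h\|_{L^2}\approx\mu^{\frac12}\|h\|_0$ and
$\|h'\|_{L^2}\lesssim\mu^{-\frac12}\|h\|_1$, we get \eqref{dyad}.

Suppose instead that $|\alpha|<t/(8\mu)$. Then $M_th=0$, and the phase has
derivative $t-2\alpha\tau\approx t$. Trivially $|E|\lesssim\mu\|h\|_0$, and one
integration by parts gives $|E|\lesssim t^{-1}\|h\|_1$. Both bounds in
\eqref{dyad} follow by taking geometric means.

For general $h$ we split $|\tau|^jh$ into smooth dyadic pieces $h_\mu$, with
$\|h_\mu\|_0\lesssim\mu^j\langle\mu\rangle^{-12}$ and
$\|h_\mu\|_1\lesssim\mu^j$. By \eqref{dyad} and the $L^2$ bounds for $T_t$ and
$M_t$, the corresponding errors satisfy
\[
\|E_\mu\|_{L^\infty}\lesssim
\mu^j\min\big(t^{-\frac34}\mu^{\frac14},\,t^{-\frac12}\mu^{-\frac{11}2}\big),\qquad
\|E_\mu\|_{L^2}\lesssim\mu^j\min\big((t\mu)^{-\frac14},\,\mu^{-12}\big).
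\]
The first sum over $\mu$ is dominated by $\mu\approx t^{\frac1{23}}$, which gives
the stated rate. The second is dominated by $\mu\approx t^{\frac1{47}}$, which
gives $t^{-\frac{12-j}{47}}\le t^{-\frac16}$. \qed

\subsection{The evolution of $g$}
We prove Proposition~\ref{p:conv} in three steps.

\medskip
{\bf A. The cubic terms.} By Proposition~\ref{p:nf}(ii), \eqref{rep},
\eqref{f-g} and Proposition~\ref{p:lin},
\begin{equation}\label{subst}
\begin{aligned}
W&=M_tg+\OO_{L^2}(t^{-\frac12})+\OO_{L^\infty}(t^{-\frac23}),\\
(R,Y,R_\alpha)&=M_t(-i\tau g,\,-i\tau^2g,\,-\tau^3g)+\OO_{L^2}(t^{-\frac16}).
\end{aligned}
\end{equation}
The leading terms are $\OO_{L^2}(1)$ and $\OO_{L^\infty}(t^{-\frac12})$.
Substituting them in a cubic product, one factor at a time, therefore costs
$\OO_{L^2}(t^{-\frac76})$. Up to such errors,
\[
|R|^2R_\alpha=-t^{-1}M_th,\qquad WRR_\alpha=t^{-1}M_{\sqrt3t}\,k,
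\]
where $h=2c|g|^2g$ and $k(\sqrt3\tau)=\tau^5g(\tau)^3$. By \eqref{sob}, the
functions $h/\tau$, $k/\tau$ and $k$ are $\OO_\Sigma(1)$. So
Proposition~\ref{p:lin} with $j=1$ allows us to replace $M$ by $T$ here. As
$T_th$ is holomorphic, $P$ annihilates its conjugate, and \eqref{cubic} becomes
\[
(\tG,\tK)=t^{-1}\big(iT_th,\ T_{\sqrt3t}\,k\big)+\OO_{L^2}(t^{-\frac76}).
\]

\medskip
{\bf B. The asymptotic equation.} Insert this in \eqref{ft} and use \eqref{TM}.
We get
\[
\partial_tf=\frac{i}{2t}h(\tau)+\frac i{2t}e^{-2it\tau}h(-\tau)
+\frac{\tau}{2t}\sum_\pm e^{i(\pm\sqrt3-1)t\tau}k(\pm\tau)+\mathcal E,
\]
with $\|\jt^{-1}\mathcal E\|_0=\OO(t^{-\frac76})$. The three middle terms have
the form $t^{-1}e^{i\kappa t\tau}\omega(\tau)$, where $\kappa\ne0$ and
$\|\omega/\tau\|_1=\OO(1)$. Let $\langle\cdot,\cdot\rangle$ be the inner product
for $\|\cdot\|_0$. An integration by parts in $\tau$ gives
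\[
|\langle e^{i\kappa t\tau}\omega,\chi\rangle|
\lesssim t^{-1}\|\omega/\tau\|_1\|\chi\|_1 .
\]
There are no boundary terms, since $\|\chi\|_1<\infty$ forces $\chi$ to vanish
at $0$ and at infinity.

Passing from $f$ to $g$ multiplies the equation by the cutoff, which preserves
these bounds. It also creates the errors $f\,\partial_t\zeta$ and
$t^{-1}(1-\zeta)h$. These are supported in $|\tau|\ge t^{\frac14}$, so they are
$\OO(t^{-2})$ in $\|\cdot\|_0$. We conclude that
\begin{equation}\label{ode}
\partial_tg=\frac it\,c|g|^2g+\sigma,\qquad
|\langle\sigma,\chi\rangle|\le
\OO(t^{-\frac76})\|\jt\chi\|_0+\OO(t^{-2})\|\chi\|_1 .
\end{equation}

\medskip
{\bf C. The phase correction.} Let $\Theta=c|g|^2\ln t$ and
$\Theta_1=cg^2\ln t$. Since $c$ is real, \eqref{ode} gives
\[
\partial_t\psi=e^{-i\Theta}\big[(1-i\Theta)\sigma-i\Theta_1\bar\sigma\big].
\]
By \eqref{sob}, $\|cg\|_{L^\infty}\lesssim\|g\|_\Sigma$. As
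$\epsilon^2\ln t\le t^{\delta}$, it follows that
$\|\Theta\|_1+\|\Theta_1\|_1\lesssim t^{C\delta}$. Hence multiplication by
$\Theta$, $\Theta_1$ or $e^{\pm i\Theta}$ has norm $\lesssim t^{C\delta}$ for
$\|\cdot\|_1$ and for every weighted $\|\cdot\|_0$ norm. Thus
$\|\psi\|_\Sigma=\OO(1)$, and $\partial_t\psi$ obeys the same bound as $\sigma$.
We integrate that bound over $[t,t']$ with the fixed test function
$\chi=\jt^{-2}d$:
\[
\|\jt^{-1}d\|_0^2\le\OO(t^{-\frac16})\|\jt^{-1}d\|_0+\OO(t^{-1})\|d\|_1 .
\]
Since $\|d\|_1=\OO(1)$, the proposition follows. \qed

\subsection{The asymptotic formulas}
Now $C_0$ is fixed, so $\delta\approx\epsilon^2$. By \eqref{incr}, $\psi(t)$ has
a limit $\psi_\infty$ as $t\to\infty$. We set
\[
\Psi(v)=(2iv)^{-\frac12}\psi_\infty\Big(\frac1{2v}\Big),\qquad
g_\infty(t)=\psi_\infty e^{ic|\psi_\infty|^2\ln t},
\]
and note that $c|\psi_\infty|^2=\frac12(2v)^{-5}|\Psi|^2$ at $\tau=1/(2v)$.

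\medskip
{\bf A. The regularity of $\Psi$.} The map taking $\psi_\infty$ to $\Psi$ turns
$\|\cdot\|_0$ into the $L^2_v$ norm, and $\|\cdot\|_1$ into a norm equivalent to
$\|u\|_{L^2}+\|v\partial_vu\|_{L^2}$. The first bound in \eqref{Psi} follows by
summing \eqref{incr} with $\ell=5$. The three lines theorem, applied to
$|D|^z(|v|^zu)$, gives
\[
\||v|^su\|_{\dot H^s}\lesssim
\|u\|_{L^2}^{1-s}\big(\|u\|_{L^2}+\|v\partial_vu\|_{L^2}\big)^s .
\]
So the increment of $\psi$ over $[t,2t]$ contributes
$\OO(t^{-\frac2{13}(1-s)})$ to the second norm in \eqref{Psi}. For
$s\le1-C\epsilon^2$ with $C$ large, the sum over dyadic $t$ is
$\lesssim\epsilon/(1-s)$.

\medskip
{\bf B. The leading terms.} We have $g=\psi e^{ic|\psi|^2\ln t}$, and
$|c||\psi|^2\lesssim\epsilon^2$ by \eqref{unif}. Hence
$|g-g_\infty|\lesssim(1+\epsilon^2\ln t)|\psi-\psi_\infty|$. Summing
\eqref{incr} with $\ell=\frac32$, we obtain
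\[
\|\jt^{\frac32}(g-g_\infty)\|_{L^\infty}=\OO(t^{-\frac3{52}})
\lesssim\epsilon t^{-\frac1{18}} .
\]
Together with \eqref{rep}, \eqref{f-g} and Proposition~\ref{p:lin}, this proves
\eqref{asy-a} with $(\tW,\tQ)$ in place of $(W,Q)$. Using the exact formula in
\eqref{TM} instead of Proposition~\ref{p:lin}, we get \eqref{asy-xi} for
$(\tW,\tQ)$.

\medskip
{\bf C. The return to $(W,Q)$.} For \eqref{asy-a} it suffices to quote
Proposition~\ref{p:nf}(ii). For \eqref{asy-xi} we must show that each product
$\Delta\in\{YW,\,RW,\,|R|^2\}$ in \eqref{nf} satisfies
\begin{equation}\label{Delta}
|\xi|^{\frac34}\langle\xi\rangle|\hat\Delta(\xi)|
\lesssim\epsilon t^{-\frac1{18}},\qquad \xi<0 .
\end{equation}
By \eqref{e}, $\partial_\alpha^5\Delta=\OO_{L^1}(1)$, which settles the range
$|\xi|\ge t^{\frac1{20}}$. For the other frequencies we use \eqref{subst}. By
Cauchy-Schwarz, $M_t(\tau^jg)=\OO_{L^1}(t^{\frac12})$ for $j=1,2$. Therefore
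\[
\Delta=\alpha^{-1}e^{i\kappa\frac{t^2}{4\alpha}}\,\omega\Big(\frac t{2\alpha}\Big)
+\OO_{L^1}(t^{-\frac16}),
\]
where $\kappa\in\{0,2\}$ and $\omega$ is a constant multiple of $\tau^2g^2$,
$\tau g^2$ or $\tau|\tau||g|^2$. On a dyadic interval $|\tau|\approx\mu$, the
supremum and the variation of $\omega$ are at most
$\mu\langle\mu\rangle^{-5}\OO(1)$. In the variable $x=\ln|\alpha|$, the phase
$\Phi=\kappa t^2/(4\alpha)+\alpha|\xi|$ of the Fourier integral satisfies
$|\Phi_{xx}|=|\Phi|\gtrsim t|\xi|/\mu$ there. Van der Corput's lemma, summed
over $\mu$, yields
\[
|\hat\Delta(\xi)|\le|\xi|^{-\frac12}\OO(t^{-\frac12})+\OO(t^{-\frac16}).
\]
Since $\frac16-\frac7{80}>\frac1{18}$, this gives \eqref{Delta} for
$|\xi|\le t^{\frac1{20}}$, and proves part (b).

\section{The weighted energy}\label{s:H1}

Theorem~\ref{t:HIT} and \eqref{goal} give all of \eqref{main} except for the
last derivative of $\AA\S(W,Q)$. That is supplied by the following statement,
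which completes the proof of Theorem~\ref{t:global}.

\begin{proposition}
Along the solution constructed above, solutions of the linearized equation satisfy
$\|u(t)\|_{\dH_1}\lesssim\langle t\rangle^{C\epsilon^2}\|u(0)\|_{\dH_1}$.
\end{proposition}

\begin{proof}
Persistence of regularity on bounded time intervals is standard, so we only
prove the bound. Following \cite[Sections 1 and 2.1]{HIT}, let
\begin{gather*}
b=2\Re(R-P[R\bar Y]),\qquad a=2\Im P[R\bar R_\alpha],\qquad
D_t=\partial_t+b\partial_\alpha,\\
p_1=1-\bar Y,\qquad p_2=(1+a)(1-Y).
\end{gather*}
Then $D_t\W=\bar R_\alpha-(1+\W)b_\alpha$ and $D_tR=i(1-p_2)$. The linearized
equation for the holomorphic pair $u=(w,r)$ is
\begin{equation}\label{lin}
\LL u=\BB u,\qquad\text{or equivalently}\qquad P(\LL-\BB)u=0 .
\end{equation}
Here, with $y=(1-Y)^2w_\alpha$ and $z=(1-Y)(r_\alpha+R_\alpha w)$,
\begin{align*}
\LL u&=(D_tw+p_1r_\alpha,\ D_tr-ip_2w),\\
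\BB u&=\big(2(1+\W)\Re P[R\bar y-Y\bar z]-p_1R_\alpha w,\ -2i\Im P[R\bar z]\big).
\end{align*}
We commute \eqref{lin} with a corrected derivative, which is suggested by
linearizing the normal form of \cite{HIT}:
\[
\DD u=p_0u_\alpha-(2\W_\alpha\Re w,\ R_\alpha\bar w),\qquad p_0=1-2\Re\W .
\]
The function $u^1=P\DD u$ satisfies
\begin{equation}\label{comm}
P(\LL-\BB)u^1=P[\LL,\DD]u+P(\DD\BB u-\BB u^1)-P\LL\bar P\DD u .
\end{equation}
Let $\nu=\epsilon\langle t\rangle^{-\frac12}$, and write $\equiv$ for equality
up to terms whose $\dH_0$ norm is $\lesssim\nu^2\|u\|_{\dH_1}$. We claim that
the right side of \eqref{comm} is $\equiv0$.

If $h$ is holomorphic, then in $P[\varphi\bar h]$ the frequency of $\varphi$
dominates those of $h$ and of the output. A dyadic decomposition of $\varphi$
thus gives, for noninteger $\rho>1$ and $s,s'\ge0$ with $s+s'<\rho$,
\begin{equation}\label{hankel}
\|P[\varphi\bar h]\|_{H^s}\lesssim\|\varphi\|_{C^\rho}\|h\|_{H^{-s'}},\qquad
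\|\partial_\alpha P[\varphi\bar h]\|_{C^{\rho-1}}
\lesssim\|\varphi\|_{C^\rho}\|h\|_{L^\infty}.
\end{equation}
By \eqref{goal} and \eqref{hankel}, the functions $a_\alpha$,
$b_\alpha-2\Re R_\alpha$ and $D_t\W+R_\alpha$ are $O(\nu^2)$ in $C^{1.1}$. As
$a$ and $b-2\Re R$ are $O(\nu)$ in $L^4$, it follows that $a$ and $b$ are
$O(\nu)$ in $C^{2.1}$. Consequently $p_{2,\alpha}+\W_\alpha$,
$D_tR_\alpha-i\W_\alpha$ and $D_tp_0-p_0b_\alpha$ are $O(\nu^2)$ in $C^{0.6}$,
and $D_t\W_\alpha+R_{\alpha\alpha}$ is $O(\nu^2)$ in $L^\infty$. Since $C^{0.6}$
functions are multipliers on $H^{\frac12}$, we get
\begin{align*}
[\LL,\DD]u={}&(D_tp_0-p_0b_\alpha)u_\alpha\\
&+\begin{pmatrix}
(p_1p_{0,\alpha}-p_0p_{1,\alpha})r_\alpha-2(D_t\W_\alpha)\Re w
-p_1(R_\alpha\bar w)_\alpha+2\W_\alpha\Re(p_1r_\alpha)\\
ip_0p_{2,\alpha}w-(D_tR_\alpha)\bar w+2ip_2\W_\alpha\Re w
+R_\alpha\bar p_1\bar r_\alpha
\end{pmatrix}\\
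\equiv{}&(R_{\alpha\alpha}w-R_\alpha\bar w_\alpha+\W_\alpha\bar r_\alpha,\
R_\alpha\bar r_\alpha).
\end{align*}

Next, $\DD-\partial_\alpha$ has norm $O(\nu)$ from $\dH_1$ to
$L^2\times H^{\frac12}$. For $k=0,1$ the pair $(y,z)$ differs from $u_\alpha$ by
$O(\nu)\|u\|_{\dH_k}$ in $H^{k-1}\times H^{k-\frac12}$. So \eqref{hankel} shows
that on both $\dH_0$ and $\dH_1$ we have $\BB=O(\nu)$ and
$P\BB=\BB_1+O(\nu^2)$, where
\[
\BB_1u=-P(R_\alpha w-R\bar w_\alpha+\W\bar r_\alpha,\ R\bar r_\alpha).
\]
The second term in \eqref{comm} is therefore $\equiv[\partial_\alpha,\BB_1]u$,
and it cancels the first. In the third term,
$\bar P\DD u=\bar P(\DD-\partial_\alpha)u$, and by \eqref{hankel} the operator
$P\LL\bar P$ has norm $O(\nu)$ on $L^2\times H^{\frac12}$. This proves the claim.

Finally, $\|u\|_{\dH_1}\approx\|u\|_{\dH_0}+\|u^1\|_{\dH_0}$.
Theorem~\ref{t:HIT} and Duhamel's formula give
\[
\|u(t)\|_{\dH_1}\lesssim N(0,t)\|u(0)\|_{\dH_1}
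+\int_0^tN(s,t)\,\nu(s)^2\|u(s)\|_{\dH_1}\,ds,
\]
and we conclude by Gronwall's inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIT} A.~Ai, M.~Ifrim and D.~Tataru,
\emph{Two dimensional gravity waves at low regularity II: Global solutions},
Ann. Inst. H. Poincar\'e C \textbf{39} (2022); arXiv:2009.11513.

\bibitem{ad} T.~Alazard and J.-M.~Delort,
\emph{Global solutions and asymptotic behavior for two dimensional gravity water
waves}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{48} (2015); arXiv:1305.4090.

\bibitem{D} A.~I.~Dyachenko,
\emph{On the dynamics of an ideal fluid with a free surface},
Dokl. Math. \textbf{63} (2001).

\bibitem{DKSZ} A.~I.~Dyachenko, E.~A.~Kuznetsov, M.~D.~Spector and V.~E.~Zakharov,
\emph{Analytical description of the free surface dynamics of an ideal fluid
(canonical formalism and conformal mapping)}, Phys. Lett. A \textbf{221} (1996).

\bibitem{HN} N.~Hayashi and P.~I.~Naumkin,
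\emph{Asymptotics for large time of solutions to the nonlinear Schr\"odinger and
Hartree equations}, Amer. J. Math. \textbf{120} (1998).

\bibitem{HIT} J.~K.~Hunter, M.~Ifrim and D.~Tataru,
\emph{Two dimensional water waves in holomorphic coordinates},
Comm. Math. Phys. \textbf{346} (2016); arXiv:1401.1252.

\bibitem{IT} M.~Ifrim and D.~Tataru,
\emph{Two dimensional water waves in holomorphic coordinates II: global
solutions}, Bull. Soc. Math. France \textbf{144} (2016); arXiv:1404.7583.

\bibitem{ip} A.~D.~Ionescu and F.~Pusateri,
\emph{Global solutions for the gravity water waves system in 2d},
Invent. Math. \textbf{199} (2015); arXiv:1303.5357.

\bibitem{K} S.~Klainerman,
\emph{The null condition and global existence to nonlinear wave equations},
Lectures in Appl. Math. \textbf{23}, Amer. Math. Soc., 1986.

\bibitem{n} V.~I.~Nalimov,
\emph{The Cauchy-Poisson problem}, Dinamika Splo\v{s}n. Sredy \textbf{18} (1974).

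\bibitem{SW} Q.~Su and S.~Wang,
\emph{A new structure for the 2D water wave equation: energy stability and
global well-posedness}, arXiv:2503.22142.

\bibitem{wu97} S.~Wu,
\emph{Well-posedness in Sobolev spaces of the full water wave problem in 2-D},
Invent. Math. \textbf{130} (1997).

\bibitem{wu} S.~Wu,
\emph{Almost global wellposedness of the 2-D full water wave problem},
Invent. Math. \textbf{177} (2009).

\end{thebibliography}

\end{document}
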